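# Call-by-need has no Girard translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girard's two translations implement call-by-name and call-by-value in propositional linear logic. We prove that no third translation does the same for call-by-need. Under weak evaluation, every correct, lazy, compositional translation takes exponential time on simply typed programs that call-by-need runs in linear time. Without compositionality the overhead is still superpolynomial, already for one fixed program. We then show what is enough to escape these bounds. After a change to one rule, the non-affine calculus of Barenbaum and Bonelli hosts call-by-name, call-by-value and call-by-need together, and it is confluent and strongly normalizing on typed terms.

## 1. Introduction

### Previous results

Maraist, Odersky, Turner and Wadler [1] showed that Girard's translations of intuitionistic logic into linear logic yield call-by-name and call-by-value. To obtain call-by-need they had to make the target affine. Later accounts also extend the target:

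- Maraist [2] controls weakening and contraction separately.
- McDermott and Mycroft [3] add call-by-need to call-by-push-value as a primitive.
- Herbelin and Miquey [4] pass an explicit store, typed in a richer system.

The mismatch between call-by-need and linear logic is noted in [5] and, in 2026, in [6].

Barenbaum and Bonelli [7] set out to unify the three mechanisms without affinity. Their calculus λ^{!•} is typed by a conservative extension of multiplicative exponential linear logic. It embeds call-by-name, call-by-value and a weaker substitute for call-by-need, called call-by-sharing. They report that call-by-need does not seem to embed, and that the natural repair destroys confluence.

To our knowledge, no theorem explains these difficulties. The closest lower bound is due to Pippenger [8] and Bird, Jones and de Moor [9]. For on-line computation on opaque data, eager pure Lisp can be slower than a lazy language by a logarithmic factor. Their target is untyped, and there the logarithm is optimal.

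### New results

We also use on-line programs and opaque data. Our programs may call an external function f. An implementation is *lazy* if it does not call f on runs that output nothing. Section 2 gives the definitions.

**Theorem A.** There are simply typed, recursion-free programs P(m,n) with the following property. For every compositional translation into propositional intuitionistic linear logic that implements them lazily, there is an m such that for all n ≥ 1:

- under call-by-need, P(m,n) takes O(n) steps and makes at most m calls, on every input;
- its translation makes at least 2ⁿ calls on some input.

Call-by-name makes at most 2ⁿ calls on these programs. So in the worst case no such translation improves on call-by-name at all.

**Theorem B.** There is one simply typed recursive program U with the following property. For every linear-logic program Q that implements U lazily, and every d, there is an input on which U takes t steps under call-by-need and Q makes more than t^d calls.

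Both theorems allow additives and general recursion in the target. They also hold for the simply typed call-by-value λ-calculus, call-by-push-value and Bang calculus.

**Theorem C.** Changing one reduction rule of λ^{!•}, while keeping its terms and typing rules, gives a calculus with these properties.

1. It has subject reduction, and typed terms are strongly normalizing.
2. It is confluent on all well-formed terms, typed or not.
3. The call-by-need calculus embeds soundly and completely, preserving types and normal forms. Each call-by-need evaluation step becomes one or two evaluation steps.
4. The embeddings of call-by-name, call-by-value and the Bang calculus in [7] hold unchanged.

**Scope.** The lower bounds concern propositional types and standard weak evaluation, in which a box suspends its contents. With recursive types one can pass a heap explicitly, and the bounds fail. We do not treat second-order linear logic. The calculus of Theorem C escapes the bounds because it evaluates a needed box in place. The unmodified λ^{!•} also does this, so Theorems A and B do not apply to it.

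## 2. The setting

### 2.1 The source

The source is the simply typed λ-calculus with fixpoint combinators Y, base types o (commands) and V (data), and constants

> stop : o,  read : o→o→o,  out : V→o,
>
> c : V,  (·) : V→V→V,  f : V→V.

A *program* is a closed term of type o. It is evaluated by need: an argument is stored in a cell, evaluated when first demanded, and then overwritten by its value.

The command read M₀ M₁ consumes an input bit b and continues with M_b. The command stop halts, and out M evaluates M and halts with that output.

The data constants are strict and uninterpreted. Values of type V are therefore terms over c, · and f, handled by pointers. Each application of f to a value is a *call*. *Time* counts β-steps, Y-unfoldings and primitive operations.

We use the standard facts that call-by-need has the same input/output behaviour as call-by-name and takes no more steps. No term of type V is evaluated before out is reached, so a run ending in stop makes no calls.

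### 2.2 The target

We prove the lower bounds for a continuation-passing target. It is the same λ-calculus, with f replaced by

> call : V→(V→o)→o.

The command call a (λz.M) calls f on a once and names the result z. The term M may use z any number of times.

The behaviour of a target program is its η-long Böhm tree, a possibly infinite tree generated by

> τ ::= ⊥ | stop | out v | read τ τ | call v (λz.τ),
>
> v ::= ⊥ | z | c | v·v.

A *run* is a finite branch ending in stop or out v. Its *input* is the sequence of directions taken at read nodes, and its *calls* are its call nodes. We charge the target only for calls.

### 2.3 Linear logic reduces to this target

Consider the linear λ-calculus over V, 1, ⊗, ⊕, ⊸, & and !, with recursion. Give it a primitive of type 1 ⊸ 1⊕1 that reads a bit, and the data primitives on !V. In particular f : !V ⊸ !V returns a value that can be shared. Programs have type 1 ⊕ !V, representing stop and out.

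Evaluation is weak, as in [10]. Nothing is evaluated under λ, ! or &. The term let !u = M in N evaluates M to a box, and each use of u evaluates a copy of the contents.

Apply the usual continuation-passing translation [11]. With ¬X = X→o, the types are

> V° = V,  1° = ¬o,  (!A)° = ¬¬A°,  (A⊸B)° = A°→¬¬B°,
>
> (A⊗B)° = ¬(A°→B°→o),  (A⊕B)° = ¬A°→¬B°→o,  (A&B)° = (!A⊗!B)°.

A term M : A becomes M° : ¬¬A°. The exponential clauses are

> (!M)° = λk. k M°,  u° = u,  (let !u = M in N)° = λk. M°(λu. N° k).

The primitive f becomes the value λx k. x(λa. call a (λz. k(λk′. k′z))), and reading a bit becomes read.

By the standard simulation property of this translation, the evaluations of a program are the runs of its image, with the same inputs, outputs and calls. The translation is defined by structural recursion, so composing with it preserves compositionality. The other targets listed after Theorem B have standard continuation-passing translations of the same kind.

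It therefore suffices to prove Theorems A and B for the target of §2.2.

### 2.4 Implementations and translations

A target program Q *implements* a source program P if the following holds. Whenever P halts after consuming exactly w, Q has a run with input w and the same result. Outputs are compared after replacing each z bound by call a (λz.…) with f a.

The implementation is *lazy* if its runs ending in stop contain no calls. This is necessary for preserving termination when f may diverge.

A *translation* maps source types A to target types A*, and closed terms M : A to closed terms M* : A*. A program P is executed as Run[P*], for a fixed context Run. The translation is *compositional* if, for all types A and B, there is a context App such that

> (M N)* = App[M*, N*]  for all closed M : A→B and N : A,

up to βη-conversion. Holes may occur any number of times. We assume nothing about A*, or about the translation of abstractions, constants and open terms.

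For example, call-by-name is the lazy compositional translation that replaces V with ¬¬V and f with λx k. x(λa. call a k).

Call a source program *responsive* if it never diverges between reads, and from every reachable read some further input leads to stop.

**Lemma 1.** Let Q implement a responsive P lazily. Then the runs of Q correspond exactly to the halting runs of P, and no read lies below a call in the Böhm tree of Q.

*Proof.* Suppose P is at a read after input w. Extend w to an input on which P ends in stop. The corresponding run of Q has no calls. So Q reaches a read after w, with no call above it.

Suppose instead that P halts on w. Then the branch of Q selected by w ends without a further read.

By induction on w, these two cases account for all read nodes and all runs of Q. ∎

## 3. A finite model that detects sharing

Call a run *unshared* if it ends in out v, where v is finite, contains no ⊥, and contains no variable twice.

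A run may bind arbitrarily many variables. Nevertheless, a finite model can detect whether a lazy program has an unshared run. One player chooses the input. An opponent then marks one call and tries to find its result twice in the output. By Lemma 1, the moves occur along a branch in exactly this order.

Interpret V as {0,1,2}, ordered by 2 ⊑ 1 ⊑ 0. Its elements count occurrences of the marked result.

Interpret o as {false,true}², ordered componentwise with false ⊑ true. The first component applies while the mark is still available, and the second after it has been placed.

Interpret function types by all monotone functions and Y by least fixed points. The constants are:

> ⟦c⟧ = 0,  ⟦·⟧(x)(y) = min(2, x+y),
>
> ⟦stop⟧ = (false, false),  ⟦read⟧(p)(q) = p ⊔ q,
>
> ⟦out⟧(x) = (x≠2, x≠2),
>
> ⟦call⟧(a)(h) = ( h(0)₁ ∧ h(1)₂ , h(0)₂ ).

These functions are monotone. Every type denotes a finite lattice, and denotations are computable.

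**Lemma 2.** Let Q be a target program with no read below a call in its Böhm tree. Then ⟦Q⟧₁ is true if and only if Q has an unshared run.

*Proof.* We use the standard approximation property: ⟦Q⟧ is the join of the denotations of the finite truncations of its Böhm tree. Each truncation lies below ⟦Q⟧, by soundness and monotonicity. Conversely, the lattices are finite, so replacing each Y by λF.Fʰ⊥ for large h preserves ⟦Q⟧. The normal form of the resulting term is a finite truncation.

Since read is a join, the first component of a truncation is true exactly when it is true for some maximal read-free subtree. By hypothesis, such a subtree has the form

> call a₁ (λz₁. … call a_s (λz_s. e)),

where e is ⊥, stop or out v.

By induction on s, its first component is the conjunction of the truth values of e over all assignments that give 1 to at most one zᵢ and 0 to the others. This is false when e is ⊥ or stop. When e = out v, it is true exactly when v contains no ⊥ and each zᵢ occurs in v at most once. ∎

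Finite models are a standard tool in higher-order model checking [12], and were used to prove inexpressibility in [13]. Marking one resource nondeterministically is an idea from resource-usage verification [14].

## 4. Proof of Theorem A

### 4.1 The programs

Define the types

> G = (V→o)→o,  C = G→o,  N = (C→C)→C→C.

A term of type G is a *generator*. To *sample* it is to apply it to a continuation: it reads some bits and then either stops or delivers an unevaluated cell. The type N is that of Church numerals over C. Put

> zero = λF x. x,  succ = λn F x. F(n F x),  n̄ = succⁿ zero.

Now define:

```
start = λk. k c                                            : G
key   = λκ g. κ (λk. g (λw. read (k w) (k (c·w))))         : C→C
leaf  = λκ g. κ (λk. g (λw. k (f w)))                      : C→C
pair  = λκ t. κ (λk. t (λx. t (λy. k (x·y))))              : C→C
push  = λg κ t. g (λx. κ (λk. read (k x) (t k)))           : G→C→C
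store = λm κ g. m (push g) κ (λk. stop)                    : N→C→C
fin   = λg. g (λx. read stop (out x))                      : C

S = λm n. m key (leaf (n (λκ. store m (pair κ)) fin)) start
```

Let P(m,n) = S m̄ n̄, for m ≥ 1 and n ≥ 0. It behaves as follows.

1. The m copies of key, followed by leaf, build a generator that reads m bits and delivers a cell f w. The input can select any of m+1 different keys w.
2. There are then n layers. Each samples the current generator m times and stores the cells in a table. The table is itself a generator: the input selects a stored cell, or runs past the end and stops. The layer passes on a generator that selects two cells x and y from its table and delivers the new cell x·y.
3. Finally, fin samples one cell. A last input bit decides whether to stop or to output it.

**Lemma 3.**

(a) P(m,n) is responsive. Each of its outputs is a complete binary ·-tree of depth n, with leaves of the form f w.

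(b) If m ≥ 2ⁿ, some output has pairwise distinct leaves.

(c) Under call-by-need, P(m,n) takes time O((n+1)m²) and makes at most m calls.

*Proof.* (a) The program is recursion-free, so it always halts. The command out occurs only as the right branch of a read, so supplying zeros from any read leads to stop. Each layer increases the depth of the delivered trees by one.

(b) Fill the first table using distinct keys. Suppose table i contains 2^(n−i+1) trees with no leaf repeated within or among them. Pair them off to obtain 2^(n−i) such trees. If i < n, store these in the next table and fill its remaining entries arbitrarily. If i = n, output the one tree obtained.

(c) Before out there are nm+1 samples. Each takes O(m) steps, even under call-by-name. Unfolding the numerals takes O((n+1)m) steps. After out, each allocated data cell is evaluated at most once, at constant cost. At most m cells contain f. ∎

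**Lemma 4.** Let Q implement P(m,n) lazily.

(a) Every unshared run of Q makes at least 2ⁿ calls.

(b) If m ≥ 2ⁿ, then Q has an unshared run.

*Proof.* Consider a run ending in out v. By Lemma 1, replacing each variable of v by its term f a gives an output of P(m,n). The target has no constant f. So by Lemma 3(a), v is a complete binary tree of depth n with variables at its leaves.

If the run is unshared, these 2ⁿ variables are distinct, and each is bound by its own call. This proves (a).

On the input of Lemma 3(b), the leaves are distinct after replacement, so they were distinct before it. This proves (b). ∎

### 4.2 Pumping the depth

Fix a compositional translation such that Q(m,n) = Run[P(m,n)*] implements P(m,n) lazily for all m and n.

Let K be the cardinality of the finite lattice interpreting N*, and put dₙ = ⟦n̄*⟧. By compositionality, dₙ₊₁ = φ(dₙ), where φ is the function induced by the context App[succ*, –]. Hence every dₙ equals some d_{n′} with n′ < K.

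The number K does not depend on m. Choose m = 2^K.

Given n, pick n′ < K with d_{n′} = dₙ. Since

> Q(m,n) = Run[App[(S m̄)*, n̄*]],

we have ⟦Q(m,n)⟧ = ⟦Q(m,n′)⟧.

By Lemma 4(b), Q(m,n′) has an unshared run. By Lemmas 1 and 2, so does Q(m,n). By Lemma 4(a), that run makes at least 2ⁿ calls.

Since m is fixed, Lemma 3(c) gives the call-by-need bounds. This proves Theorem A. ∎

In particular, no compositional translation is correct for call-by-need when calls are observable, for example when f prints.

## 5. Proof of Theorem B

Without compositionality there is no subterm to pump. We use the computability of the model instead. Encoding polynomial inequalities by Church numerals follows Kobayashi, Dal Lago and Grellois [15].

By the Davis–Putnam–Robinson–Matiyasevich theorem [16], there is an integer polynomial R for which

> D = { e ≥ 1 : R(e,x) = 0 for some x = (x₁,…,x_r) with all xᵢ ≥ 1 }

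is undecidable. Write R² = A₀ − B₀, where A₀ and B₀ have nonnegative coefficients. Put

> H = 1 + e + Σxᵢ,  A = A₀ + H,  B = B₀ + H + 1.

Then A − B = R² − 1. So A(e,x) < B(e,x) exactly when R(e,x) = 0.

**The program.** U reads positive integers e, x₁, …, x_r, j in unary, and then behaves as P(m,n), where

> n = e·A(e,x)^j,  ℓ = B(e,x)^j,  m = 2^ℓ.

To define it, use Church numerals of type (N→N)→N→N, with the usual terms one, succ, add and mul. Write A and B for the corresponding arithmetic expressions in e and x. Put

```
num  = λk. Y (λg p. read (k p) (g (succ p))) one

loop = Y (λg p q. read (S (q (λy. add y y) one) (p succ zero))
                       (g (mul p A) (mul q B)))

U    = num (λe. num (λx₁. … num (λx_r. loop (mul e A) B)…))
```

The variables e and x in loop are bound in U. Inside the arguments of S, the terms zero, one, succ and add are taken at type N. The program U is responsive, because supplying zeros always leads to stop.

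**Its running time.** Consider an expression of size s built from one, succ, add and mul, with value v. By induction on the expression, unfolding it into its v iterations takes O(sv) call-by-name steps.

The expressions for n and ℓ have size O(jH), which is O(ℓ²). So unfolding n costs O(nℓ²). Each use of m = 2^ℓ unfolds O(m) doublings and costs O(mℓ³).

Combining these bounds with the count in Lemma 3(c), there is a constant a such that every halting run takes time

> t ≤ (nm)^a.

**The contradiction.** Suppose Q implements U lazily and always makes at most t^d calls.

Let Q_e be a term for the subtree of the Böhm tree of Q reached after reading e. By Lemma 1 there are no calls above this subtree. So Q_e is closed, and it can be computed from e by head reduction. Lemma 2 applies to Q_e, and the argument of Lemma 4 applies to each choice of x and j.

*Suppose e ∈ D.* Choose x with A < B, and then j with B^j ≥ e·A^j. Then ℓ ≥ n, so m ≥ 2ⁿ. Hence Q_e has an unshared run.

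*Suppose e ∉ D.* Every choice of x and j gives n ≥ eℓ, so m ≤ 2^(n/e). An unshared run would give

> 2ⁿ ≤ t^d ≤ n^(ad) · 2^(adn/e).

For e ≥ 2ad this implies 2^(n/2) ≤ n^(ad). Since n ≥ e, that is false once e is large enough.

Thus, for all sufficiently large e, we have e ∈ D if and only if ⟦Q_e⟧₁ is true. The latter is decidable, which contradicts the choice of D. This proves Theorem B. ∎

## 6. A linear calculus for all three mechanisms

### 6.1 The calculus

We recall the syntax of [7]. There are linear variables a and unrestricted variables u, v, x. Terms, substitution lists and types are

> t ::= a | u | λa.t | t t | •t | req(t) | !t | t[u/t],
>
> L ::= □ | L[u/t],
>
> A ::= α | A⊸A | •A | !A.

The explicit substitution t[u/s] binds u in t. We write tL for t followed by the list L, and C⟪t⟫ for plugging t into a context C without capture. Bound variables are always chosen fresh.

A judgement Δ;Γ ⊢ t : A has an unrestricted context Δ and a linear context Γ. Linear variables, abstraction and application have the usual linear rules. The other rules are:

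- u : •A if u:A is in Δ and Γ is empty.
- •t : •A if t : A.
- req(t) : A if t : •A.
- !t : !A if t : A and Γ is empty.
- t[u/s] : B if s : !•A, and t : B with u:A added to Δ. The context Γ is split between the premises.

A term is *well formed* if each λa binds exactly one occurrence of a and no box !t has a free linear variable. Typed terms are well formed.

The new notion is that of a *settled* list:

> K ::= □ | K[v/(!s)K].

The reduction rules, closed under all contexts, are:

| | redex | reduct |
|---|---|---|
| db | (λa.t)L s | t{a:=s}L |
| req | req((•t)L) | tL |
| gc | t[u/(!s)L], with u not free in t | tL |
| ls | C⟪u⟫[u/(!((•r)K))L], with K settled | C⟪•r⟫[u/!•r]KL |

These rules preserve well-formedness. Only ls differs from [7], where the inner list is arbitrary and is copied together with •r.

Barenbaum and Bonelli consider moving an arbitrary inner list out of the box. They observe that confluence fails, because a binding that was erasable with the box may no longer be erasable outside it. Settled lists avoid this problem. They have two properties.

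**(S1)** Settled lists are closed under concatenation and under substitution for free variables. For the latter, note that their free variables occur only inside boxes.

**(S2)** If no variable bound by K is free in t, then tK reduces to t by gc steps. Indeed, by induction,

> tK₁[v/(!s)K₂] →* t[v/(!s)K₂] → tK₂ →* t.

In the proofs only, we also use the auxiliary rule

> (sub)  t[u/(!((•r)K))L] → t{u:=•r}KL,  with K settled.

### 6.2 Subject reduction and termination

Subject reduction for db, req and gc is proved in [7].

For ls, the derivation of the redex contains a derivation of •r : •A. Its linear context is empty, because •r lies in a box under unrestricted binders only. Use this derivation in place of the axiom for the chosen occurrence of u, and to type !•r. Then apply the substitution rules for K and L outside. Only weakening of Δ is needed.

For termination we use Gandy's method of strictly monotone functionals [17]. Put D_α = ℕ and D_{•A} = D_{!A} = D_A. Let D_{A⊸B} consist of the functions D_A→D_B that preserve both ≤ and <. The two orders, and addition of a natural number, are defined pointwise.

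Define elements 0_A ∈ D_A and maps |–| : D_A→ℕ by

> 0_α = 0,  |n| = n,  0_{A⊸B}(x) = 0_B + |x|,  |g| = |g(0_A)|.

The map |–| preserves both orders, and |d+n| = |d|+n. Interpret typed terms in an environment ρ by

> [a]ρ = ρ(a),  [u]ρ = ρ(u),  [•t]ρ = [!t]ρ = [t]ρ,
>
> [λa.t]ρ = (d ↦ [t]ρ{a↦d}),
>
> [t s]ρ = ([t]ρ)([s]ρ) + 1,  [req(t)]ρ = [t]ρ + 1,
>
> [ t[u/s] ]ρ = [t]ρ{u ↦ [s]ρ+1} + |[s]ρ| + 1.

By induction, [t] is monotone in every variable and strictly monotone in each variable free in t. The abstraction clause is therefore well defined, since a occurs in t. The usual substitution lemma holds. Induction on L gives

> [tL]ρ = [t]ρ_L + c_L,

where the environment ρ_L and the number c_L depend only on L and ρ.

Each rule strictly decreases the interpretation.

- The rules db and req decrease it by exactly 1.
- For gc, the redex has value [t]ρ + |[s]ρ_L| + c_L + 1, and the reduct has value [t]ρ + c_L.
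- For ls and sub, put d = [r]ρ_{KL} and c = c_{KL}. A redex with body t has value

  [t]ρ{u ↦ d+c+1} + |d| + c + 1.

  After ls the added number is the same, but the chosen occurrence of u has value d and the others have value d+1. After sub the value is [t]ρ{u↦d} + c. Both are strictly smaller.

Every constructor is strictly monotone in its subterms. So |[t]ρ| decreases at every step, which proves part 1 of Theorem C.

For untyped terms, take all domains to be ℕ, and use instead

> [λa.t]ρ = [t]ρ{a↦0},  [t s]ρ = [t]ρ + [s]ρ.

The calculations for gc, ls and sub are unchanged. Hence **gc ∪ ls ∪ sub terminates on all terms.**

### 6.3 Confluence

As in [18], we separate multiplicative and exponential reduction. Put

> M = db ∪ req,  E = ls ∪ gc,  F = sub ∪ gc.

**Lemma 5.** Consider an F-step from XL whose redex is not a subterm of X. Its result has the form (Xθ)L′, where θ is the identity or a substitution {v:=•r} with v bound by L. Moreover:

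(i) ZL →_F (Zθ)L′ for every term Z such that each variable bound by L and free in Z is also free in X.

(ii) If L is settled, so is L′.

*Proof.* Suppose the step is inside an argument of L. Take θ to be the identity, so that (i) is immediate. For (ii), that argument has the form (!s)K. Either the step is inside the box, or the induction hypothesis applies to K.

Otherwise L = L₁[v/s]L₂, and the step is at the displayed substitution. There are two cases:

- For gc, s = (!s′)L₀, θ is the identity, and L′ = L₁L₀L₂.
- For sub, s = (!((•r)K))L₀, θ = {v:=•r}, and L′ = (L₁θ)KL₀L₂.

The only condition on the body is the side condition of gc, which Z inherits. This gives (i). Property (S1) gives (ii). ∎

**Lemma 6.** E is confluent.

*Proof.* We first show that F is locally confluent. Steps at disjoint positions commute. So assume that one step is at the root of t[u/(!s)L], and consider the position of the other.

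1. *Also at the root.* If the steps differ, one is sub and the other is gc. The reducts are tKL and tL, which are joined by (S2).

2. *Inside t.* The steps commute, because F is stable under substitution and creates no free variables.

3. *Inside (!s)L but not inside !s.* Apply Lemma 5 with X = !s. Take Z = t if the root step is gc, and Z = t{u:=•r}K if it is sub. The root reduct ZL reduces to (Zθ)L′. The other reduct t[u/(!sθ)L′] reaches the same term by a root step, using (S1).

4. *Inside s.* If the root step is gc, it erases the other step. Otherwise s = (•r)K. A step inside r is repeated in each copy of r. For any other step, apply Lemma 5 to the list K, with X = •r and Z = t{u:=•r}. The new list K′ is settled by (ii), so the root redex survives. Both sides reduce to t{u:=•rθ}K′L.

Since F terminates, it is confluent by Newman's lemma.

The relations E and F have the same normal forms. Indeed, an ls-redex is a sub-redex, and a sub-redex is an ls-redex or a gc-redex according to whether u occurs in the body.

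The two sides of an ls step reduce by sub to the same term. So any two E-normal forms of a term are F-convertible and F-normal, and hence equal. Since E terminates, it is confluent. ∎

**Lemma 7.** On well-formed terms, M is confluent and commutes with E.

*Proof.* The pattern of an M-redex consists of an application or req node, the substitution nodes of L, and a λ or • node. Distinct M-redexes have disjoint patterns. By well-formedness, contracting one neither copies nor erases another. So two distinct M-steps can be joined in one step on each side, and M is confluent.

For commutation, suppose t →_M t₁ and t →_E t₂. We find t₃ with

> t₁ →_E t₃  and  t₂ →_M* t₃.

Steps at disjoint positions commute. Two cases remain.

*The M-redex contains the E-redex.* Suppose first that the E-step is in the body, in the applied argument, or in an argument of L. It then has exactly one residual after the M-step, and the steps commute.

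Otherwise the E-step is rooted at a substitution of L. It changes the list, and it may replace one unrestricted variable occurrence by a term with no free linear variables. The same step applies after the M-step, with the same result. For db this uses the fact that the applied argument contains no variable bound by L, so a gc side condition is preserved.

*The E-redex contains the M-redex.* The pattern of the substitution's argument, including a settled list, consists only of substitution, ! and • nodes. An M-redex in that argument therefore lies wholly inside a subterm that the E-step moves, copies or erases. The E-redex survives the M-step, and we contract the zero, one or two copies of the M-redex in t₂.

An M-step in the body preserves free variable occurrences bijectively. It therefore preserves the gc condition and commutes with the replacement of one occurrence.

Induction, first on the number of M-steps and then on the number of E-steps, shows that M* and E* commute. ∎

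By the Hindley–Rosen lemma, the union of two commuting confluent relations is confluent. This proves part 2 of Theorem C.

### 6.4 The embeddings

The call-by-need calculus, as presented in [7], has terms t ::= x | λx.t | t t | t[x/t]. Writing w for an abstraction, its rules are

> (db)  (λx.t)L s → t[x/s]L,
>
> (lsv)  C⟪x⟫[x/wL] → C⟪w⟫[x/w]L,
>
> (gc)  t[x/s] → t,  if x is not free in t.

We use the translation that [7] introduced for call-by-sharing:

> x† = x,  (λx.t)† = •λa.(t†[x/a]),
>
> (t s)† = req(t†) !s†,  (t[x/s])† = t†[x/!s†].

On types, α† = α and (A→B)† = !•A† ⊸ •B†. By [7], Γ ⊢ t : A implies Γ†;∅ ⊢ t† : •A†. This remains true because the typing rules are unchanged.

**Soundness.** Every translated list L† is settled, and every w† begins with •. Hence

> ((λx.t)L s)† →_req (λa.t†[x/a])L† !s† →_db (t[x/s]L)†,
>
> C†⟪x⟫[x/!(w†L†)] →_ls C†⟪w†⟫[x/!w†]L†.

A source gc step becomes one gc step. So t →* s implies t† →* s†.

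**Completeness.** Consider the terms

> p, q ::= x | •λa.p[x/a] | p[x/!q] | req(p) !q | (λa.p[x/a])J !q,
>
> J ::= □ | J[x/!p].

They include all translations. Define a read-back p↓ by sending these five forms, respectively, to

> x,  λx.p↓,  p↓[x/q↓],  p↓ q↓,  (λx.p↓)J↓ q↓.

Then t†↓ = t, and read-back preserves free variables.

A substitution [x/a] is never a redex. So the only possible steps from such a term are the following.

- A req step turns the fourth form into the fifth. The read-back is unchanged.
- A db step contracts the fifth form. It reads back as db.
- An ls step applies to p[x/!q] with q = (•λa.q′[y/a])J. It reads back as lsv.
- A gc step applies to p[x/!q]. It reads back as gc.

Each reduct is again in the grammar. Therefore t† →* s† implies t →* s.

The same list shows that t is normal exactly when t† is. A translation has no db-redex, and each of its req-redexes comes from a source db-redex.

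**Evaluation.** Standard call-by-need evaluation [19] uses db and lsv in the contexts

> N ::= □ | N t | N[x/t] | N⟪x⟫[x/N],

with the replaced occurrence also lying in such a context. Define target evaluation in the same way, using db, req and ls in the weak contexts of [7]:

> W ::= □ | W t | req(W) | W[u/t] | t[u/W] | W⟪u⟫[u/!W].

The last clause evaluates a needed box in place.

By induction on t, the W-positions of t† that hold translated subterms are exactly the images of the N-positions of t. The remaining W-positions are the req node of an application in N-position, and the box of a substitution in N-position. A box is not a redex.

So the evaluation redexes of t and t† correspond. After a req step, the only evaluation step is the db step it creates. Thus evaluating t† performs req followed by db for each source db step, and ls for each source lsv step. This proves part 3.

**The other mechanisms.** In the call-by-name, call-by-value and Bang translations of [7], every box has the form !u or !•t. Both the old rules and ours preserve this property. On such terms the inner list of an ls-redex is empty, so the two calculi have exactly the same steps.

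The embedding theorems of [7] therefore carry over. For call-by-name and the Bang calculus, these are soundness and completeness for reduction. For call-by-value, they are soundness for reduction and completeness for convertibility. For the last claim, part 2 shows that convertible translations have a common reduct, which is then also a common reduct in the old calculus. This proves part 4 and completes the proof of Theorem C. ∎

The change of rule can save exponential time. Let I = λy.y, and put

> t₀ = I,  tₙ₊₁ = (x I (x I))[x/(λy.z)[z/tₙ]].

With our rule, tₙ† evaluates with 3n db steps. With the rule of [7], each of the two uses of x copies the unevaluated tₙ, so the count satisfies bₙ₊₁ = 2bₙ + 3.
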